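\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\title[The sharp existence range for strongly singular alignment]{Strongly singular alignment: the sharp range for existence and mean-field limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
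We determine for which strongly singular weights $|x|^{-\alpha}$, $\alpha\ge d$, the pressureless $p$-Euler-alignment system with $p\ge2$ can be solved for arbitrary initial data. If $\alpha<p+1$, then every probability measure and every velocity of finite kinetic energy give rise to a global weak solution, and every particle approximation of the data converges to such a solution along a subsequence. If $\alpha\ge p+1$, there are compactly supported data with smooth velocity that admit no weak solution on any time interval. Existence for arbitrary measures was previously known for $p-2\le\alpha<p$, and conditionally for $\alpha=p$. In particular, we obtain unconditional existence for the linear model in the plane with $2\le\alpha<3$. The main tool is a three-particle estimate which controls the alignment force where the density concentrates.
\end{abstract}

\maketitle

\section{Introduction}

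This paper concerns the pressureless $p$-Euler-alignment system
\begin{equation}\label{e:macro}
\left\{
\begin{array}{l}
\displaystyle \partial_t\rho+\dv_x(\rho u)=0,\\[1mm]
\displaystyle \partial_t(\rho u)+\dv_x(\rho u\otimes u)=\rho(x)\int_{\R^d}\frac{|u(y)-u(x)|^{p-2}(u(y)-u(x))}{|x-y|^\alpha}\rho(y)\dd y
\end{array}
\right.
\end{equation}
for the density $\rho_t=\rho(t,\cdot)$ and the velocity $u_t=u(t,\cdot)$ of a flock in $\R^d$, see {\sc Tadmor} \cite{T}. We work in the strongly singular regime
$$\alpha\ge d.$$
For $p=2$ this is the fractional Euler-alignment system.

{\sc Choi, Fabisiak and Peszek} \cite[Theorem 1.1]{CFP} constructed weak solutions of \eqref{e:macro} for every compactly supported probability measure $\rho_0$ and every bounded $u_0$, provided that $p\ge2$ and $\alpha<p\le\alpha+2$. For $\alpha=p$ their result is conditional: the density produced by the construction has to be non-atomic at almost every time. Our main result gives the exact range of exponents in which such a theorem holds. Weak solutions are understood as in Definition \ref{d:weak}. As in \cite{CFP}, they satisfy the energy inequality.

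\begin{theo}\label{t:main}
Let $p\ge2$ and $\alpha\ge d$.
\begin{enumerate}
\item If $\alpha<p+1$, then for every $\rho_0\in\PP(\R^d)$ and every $u_0\in L^2(\rho_0;\R^d)$ system \eqref{e:macro} has a weak solution on $[0,\infty)$, obtained as a mean-field limit. If $\spt\rho_0\subset B(M)$ and $|u_0|\le M$, then $\spt\rho_t\subset B((1+t)M)$ and $|u|\le M$.
\item If $\alpha\ge p+1$, then there is a compactly supported $\rho_0\in\PP(\R^d)$ such that, with $u_0(x)=x$, system \eqref{e:macro} has no weak solution on any interval $[0,T)$.
\end{enumerate}
\end{theo}

Thus the restriction $p\le\alpha+2$, the non-atomicity assumption, the compactness of the support and the boundedness of $u_0$ can all be removed. Moreover, existence persists beyond $\alpha=p$, exactly up to $\alpha=p+1$.

The closest predecessor of \cite{CFP} is the work of {\sc Fabisiak and Peszek} \cite{FP} on the case $p=2$. It gives existence for $d=1$ and $1\le\alpha<2$, while in the plane it covers only $\alpha=2$, and only conditionally. For $p=2$, Theorem \ref{t:main} covers the whole fractional range $1\le\alpha<3$ on the line and the range $2\le\alpha<3$ in the plane. We know of no earlier unconditional existence result for general large data for the strongly singular linear model in two dimensions.

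Other global results for strongly singular weights require special data. They include smooth one-dimensional solutions without vacuum \cite{DKRT,ST}, a class of one-dimensional weak solutions with vacuum \cite{CK}, small solutions \cite{DMPW} and unidirectional flows \cite{TX}. For bounded or weakly singular weights, measure-valued densities were treated by {\sc Leslie and Tan} \cite{LT} on the line and by {\sc Adeleke and Leslie} \cite{AL} for unidirectional flows. For regular weights and general multi-dimensional data, the global solutions of {\sc Carrillo, Choi and Tadmor} \cite{CCT} and of {\sc Wo\'znicki and Zatorska} \cite{WZ} satisfy the momentum equation up to a defect term.

Following \cite{FP,CFP}, we obtain solutions from the $p$-Cucker-Smale system
\begin{equation}\label{e:micro}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\ne i}\psi_\epsilon(|x_i-x_j|)\,|v_j-v_i|^{p-2}(v_j-v_i),\qquad \psi_\epsilon(r):=(r+\epsilon)^{-\alpha},
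\end{equation}
where $\epsilon\ge0$, through its empirical measures
\begin{equation}\label{e:empirical}
\mu^N_t:=\frac1N\sum_{i=1}^N\delta_{x_i(t)}\otimes\delta_{v_i(t)}.
\end{equation}
The singular system $\epsilon=0$ is included. The parameter $\epsilon$ is needed only for $p>\alpha+2$, where the particles of the singular system may collide \cite[Proposition 3.3]{CFP}, and it may tend to zero at any rate. The first part of Theorem \ref{t:main} is a consequence of the next result, in which the initial positions need no preparation.

\begin{theo}\label{t:mf}
Let $p>1$, $d\le\alpha<p+1$, $\rho_0\in\PP(\R^d)$ and $u_0\in L^2(\rho_0;\R^d)$. Let $\mu^N$ be atomic solutions (Definition \ref{d:atomic}) with parameters $0\le\epsilon_N\to0$, such that
\begin{equation}\label{e:init}
\mu_0^N\rightharpoonup\mu_0:=(\mathrm{id},u_0)_\#\rho_0,\qquad \int_{\R^{2d}}|v|^2\dd\mu_0^N\to\int_{\R^d}|u_0|^2\dd\rho_0 .
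\end{equation}
Then, along a subsequence, $\mu^N_t\rightharpoonup\mu_t$ for every $t\ge0$. Moreover $\mu_t=(\mathrm{id},u_t)_\#\rho_t$ for a.a. $t$, where $(\rho,u)$ is a weak solution of \eqref{e:macro} on $[0,\infty)$ with initial data $(\rho_0,u_0)$.
\end{theo}

The second part of Theorem \ref{t:main} follows from a rigidity property of all weak solutions, however they are constructed.

\begin{theo}\label{t:rigid}
Let $p\ge2$, $k\in\{1,\dots,d\}$ and $\alpha\ge p+k$. Let $\lambda$ be the uniform probability measure on a $k$-dimensional cube $Q\subset\R^d$, and assume that $\rho_0\ge c\lambda$ for some $c>0$. If \eqref{e:macro} has a weak solution on some interval $[0,T)$ with initial data $(\rho_0,u_0)$, then $u_0$ is constant $\lambda$-a.e.
\end{theo}

\begin{rem}\rm
The counterexample in Theorem \ref{t:main} is the uniform measure on a segment. Taking $k=d$, we see that for $\alpha\ge p+d$ existence fails even for smooth data. We do not settle whether all \emph{bounded} densities admit solutions when $p+1\le\alpha<p+d$, a range which contains the strongly singular linear model in dimensions $d\ge3$. There we prove only a conditional statement, Proposition \ref{p:beyond}.
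\end{rem}

\subsection{The alignment force and the role of a third particle}
Tested with a Lipschitz function, the contribution of close pairs to the alignment force is bounded by
\begin{equation}\label{e:close}
\int_0^T\int_{\{0<|x-x'|\le\delta\}}\frac{|v-v'|^{p-1}}{|x-x'|^{\alpha-1}}\dd[\mu^N_t\otimes\mu^N_t]\dd t .
\end{equation}
The task is to make this quantity small uniformly in $N$. In \cite{FP,CFP} it is estimated by the energy dissipation and by the integral of $|x-x'|^{p-\alpha}$, which leads to the restriction $\alpha\le p$. That estimate is efficient where there is little mass, and it fails where the mass concentrates.

We complement it with an estimate that has the opposite behavior. The mean velocity difference $N^{-2}\sum_{i,l}|v_i-v_l|_1$ is non-increasing, and its dissipation is a sum of nonnegative terms indexed by \emph{triples} of particles. We show that this sum controls the absolute value of the force between two particles at distance $r$, weighted by the mass within distance $r$ of one of them. We use the new bound when this mass exceeds $r^{\alpha/(p+1)}$, and the energy otherwise. As a result, \eqref{e:close} is $O(\delta^{1-\alpha/(p+1)})$ with no assumption on the positions.

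The monotonicity itself is not new. Velocity variations of this kind were used for flocking by {\sc Dietert and Shvydkoy} \cite{DS}. For a fixed number of agents, {\sc Hendrickx and Tsitsiklis} \cite{HT} used weighted sums of ordered states to bound the total interaction in consensus systems. What we add is the lower bound for the dissipation in terms of the local mass, uniformly in $N$, and its application to \eqref{e:close}.

\subsection{Monokineticity and rigidity}
The fact that $\alpha\ge d$ forces a single velocity at each point was discovered in \cite{FP}. The criterion proved there involves two time-regularity conditions, and it is applied in \cite{CFP} for $p\le\alpha+2$. We keep the diagonal $\{x=x'\}$ in the dissipation when passing to the limit. Monokineticity then follows at each fixed time and for every $p$.

Theorem \ref{t:rigid} is a dynamical relative of the principle, explained by {\sc Brezis} \cite{B}, that a function on $Q$ with $\iint|f(x)-f(y)|^p|x-y|^{-k-p}\dd x\dd y<\infty$ is constant. This principle cannot be applied directly, because the cube may break up instantly and nothing is known about $\rho_t$ for $t>0$. We work instead with the displacements of the trajectories that start in $Q$.

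\medskip
Section \ref{sec:prelim} contains the definitions and the monokineticity criterion. The estimates for the particle system are proved in Section \ref{sec:force}, and compactness in Section \ref{sec:compact}. In Section \ref{sec:mf} we pass to the limit, and in Section \ref{sec:sharp} we study the range $\alpha\ge p+1$. An elementary lemma is proved in the Appendix.

\subsection*{Notation}
We write $\PP(X)$ for the Borel probability measures on $X$, $\rightharpoonup$ for narrow convergence and $F_\#\mu$ for the pushforward of $\mu$. The closed ball of radius $M$ centered at $0$ is $B(M)$. The Euclidean and $\ell^1$ norms are $|\cdot|$ and $|\cdot|_1$. The function $\sgn$ acts on vectors coordinatewise, with $\sgn0=0$. We set $p'=p/(p-1)$, $\Delta=\{x=x'\}$, $\psi_0(0)=\infty$ and $0\cdot\infty=0$. Constants hidden in $\lesssim$ never depend on $N$, $\epsilon$ or $\delta$. Throughout, $p>1$ and $\alpha>0$.

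\section{Preliminaries}\label{sec:prelim}

\subsection{Weak formulations}
The kinetic energy of $\mu\in\PP(\R^{2d})$ and its dissipation rate are
$$
E[\mu]:=\int_{\R^{2d}}|v|^2\dd\mu,\qquad D_p[\mu]:=\int_{\R^{4d}}|v-v'|^p\,\psi_0(|x-x'|)\dd[\mu\otimes\mu].
$$
The last integrand is $+\infty$ when $x=x'$ and $v\ne v'$. We call $\mu$ \emph{monokinetic} if $\mu=(\mathrm{id},u)_\#\rho$ for some $\rho$ and $u$. For such measures the diagonal does not contribute to $D_p$. For a vector field $\phi=\phi(t,x)$ we set
$$
H_\phi(t,x,v,x',v'):=(\phi(t,x)-\phi(t,x'))\cdot(v-v')|v-v'|^{p-2}.
$$

\begin{definition}[\textbf{Weak solution}]\label{d:weak}
Let $0<T\le\infty$, $\rho_0\in\PP(\R^d)$ and $u_0\in L^2(\rho_0;\R^d)$. Consider a narrowly continuous curve $[0,T)\ni t\mapsto\rho_t\in\PP(\R^d)$ and a Borel vector field $u$, equal to $\rho_0$ and $u_0$ at $t=0$, and put $\mu_t=(\mathrm{id},u_t)_\#\rho_t$. The pair $(\rho,u)$ is a weak solution of \eqref{e:macro} on $[0,T)$ if the following hold.
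\begin{enumerate}[label=(\roman*)]
\item For a.a. $t\in(0,T)$,
\begin{equation}\label{e:ei}
E[\mu_t]+\int_0^tD_p[\mu_s]\dd s\le E[\mu_0].
\end{equation}
\item For every $\zeta\in C^1_c([0,T)\times\R^d)$,
\begin{equation}\label{e:cont}
\int_{\R^{2d}}\zeta(0,x)\dd\mu_0+\int_0^T\int_{\R^{2d}}(\partial_t\zeta+v\cdot\nabla_x\zeta)\dd\mu_t\dd t=0 .
\end{equation}
\item For every $\phi\in C^1_c([0,T)\times\R^d;\R^d)$,
\begin{equation}\label{e:mom}
\begin{split}
\int_{\R^{2d}}v\cdot\phi(0,x)\dd\mu_0&+\int_0^T\int_{\R^{2d}}v\cdot\big(\partial_t\phi+(v\cdot\nabla_x)\phi\big)\dd\mu_t\dd t\\
&=\frac12\int_0^T\int_{\R^{4d}\setminus\Delta}\frac{H_\phi}{|x-x'|^\alpha}\dd[\mu_t\otimes\mu_t]\dd t,
\end{split}
\end{equation}
where the last integral converges absolutely.
\end{enumerate}
\end{definition}

Weak solutions with bounded support and bounded velocity are those of \cite[Definition 2.5]{CFP}, with the sign of the last term of \eqref{e:mom} taken as dictated by \eqref{e:macro}. This sign plays no role in Theorem \ref{t:rigid}.

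\begin{definition}[\textbf{Atomic solution}]\label{d:atomic}
An atomic solution with parameter $\epsilon\ge0$ is the family \eqref{e:empirical} associated with a $C^1$ solution of \eqref{e:micro} on $[0,\infty)$. If $\epsilon=0$, we require that $x_i(t)\ne x_j(t)$ for all $i\ne j$ and $t\ge0$.
\end{definition}

\begin{rem}\rm\label{r:atomic}
For $\epsilon>0$, atomic solutions exist for all initial data, by Peano's theorem and the energy equality \eqref{e:eneq} below. For $\epsilon=0$, $\alpha\ge1$ and $p\le\alpha+2$, they exist whenever the initial positions are distinct. This is \cite[Theorem 1.2]{CFP}, which extends \cite{CCMP,M}.
\end{rem}

\subsection{Monokineticity}

\begin{lem}\label{l:mono}
Let $\alpha\ge d$. Every $\mu\in\PP(\R^{2d})$ with $D_p[\mu]<\infty$ is monokinetic.
\end{lem}

\begin{proof}
Disintegrate $\mu=\sigma_x(v)\otimes\rho(x)$ with respect to its $x$-marginal. Fix disjoint closed balls $A,A'\subset\R^d$ and a unit cube $K$, and put $\nu:=\mathbf 1_K\min\{\sigma_x(A),\sigma_x(A')\}\rho$. Restricting the integral $D_p[\mu]$ to $v\in A$ and $v'\in A'$, we find
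\begin{equation}\label{e:nu}
\alpha\int_0^\infty[\nu\otimes\nu](\{|x-x'|\le r\})\frac{\dd r}{r^{\alpha+1}}=\int_{\R^{2d}}\psi_0(|x-x'|)\dd[\nu\otimes\nu]\le\frac{D_p[\mu]}{\mathrm{dist}(A,A')^p}<\infty .
\end{equation}
For $r\le1$, divide $K$ into $n^d$ equal cubes $K_j$, where $n=\lceil\sqrt d/r\rceil$. By the Cauchy-Schwarz inequality,
$$[\nu\otimes\nu](\{|x-x'|\le r\})\ge\sum_j\nu(K_j)^2\ge n^{-d}\nu(K)^2\gtrsim r^d\nu(K)^2 .$$
Since $\alpha\ge d$, this is compatible with \eqref{e:nu} only if $\nu=0$. Hence, for $\rho$-a.a. $x$, we have $\sigma_x(A)\sigma_x(A')=0$ for all disjoint closed balls with rational centers and radii. For such $x$ the support of $\sigma_x$ is a single point.
\end{proof}

\subsection{Superposition principle}
The following result \cite[Theorem 8.2.1]{AGS} is used only for Theorem \ref{t:rigid}.

\begin{theo}\label{t:super}
Let $[0,T]\ni t\mapsto\rho_t\in\PP(\R^d)$ be a narrowly continuous distributional solution of $\partial_t\rho+\dv_x(\rho u)=0$, where $u$ is Borel and $\int_0^T\int|u_t|^2\dd\rho_t\dd t<\infty$. Then there is $\eta\in\PP(C([0,T];\R^d))$, concentrated on absolutely continuous curves with $\dot\gamma(t)=u_t(\gamma(t))$ for a.a. $t$, under which $\gamma(t)$ has law $\rho_t$ for every $t\in[0,T]$.
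\end{theo}

\section{Non-concentration of the alignment force}\label{sec:force}

In this section we fix an atomic solution $\mu^N$ with parameter $\epsilon\ge0$, and we write
$$E_0:=E[\mu_0^N],\qquad r_{ij}:=|x_i-x_j|,\qquad F_{ij}:=\psi_\epsilon(r_{ij})|v_i-v_j|^{p-2}(v_i-v_j),\qquad F_{ii}:=0 .$$
Since $\dot v_i=-\frac1N\sum_jF_{ij}$ and $F_{ij}=-F_{ji}$, any vectors $b_1,\dots,b_N\in\R^d$ satisfy
\begin{equation}\label{e:sym}
\frac1N\sum_ib_i\cdot\dot v_i=-\frac1{2N^2}\sum_{i,j}(b_i-b_j)\cdot F_{ij}.
\end{equation}
We first record two standard consequences.

\begin{prop}[Energy equality]\label{p:energy}
For every convex $\Phi\in C^1(\R^d)$ the function $t\mapsto\int\Phi(v)\dd\mu^N_t$ is non-increasing. Moreover,
\begin{equation}\label{e:eneq}
E[\mu^N_t]+\int_0^tD^N(s)\dd s=E_0,\qquad\text{where}\quad D^N:=\frac1{N^2}\sum_{i,j}|v_i-v_j||F_{ij}| .
\end{equation}
\end{prop}

\begin{proof}
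Take $b_i=\nabla\Phi(v_i)$ in \eqref{e:sym} and use the monotonicity of $\nabla\Phi$. The choice $\Phi(v)=|v|^2$ gives \eqref{e:eneq}.
\end{proof}

The next proposition is the key to the existence result. It involves the mass of the smallest closed ball centered at $x_i$ that contains $x_j$, namely
$$m_{ij}:=\frac1N\#\{l:\ r_{il}\le r_{ij}\}.$$

\begin{prop}[Three-particle estimate]\label{p:three}
We have
$$\int_0^\infty\frac1{N^2}\sum_{i,j}m_{ij}|F_{ij}|\dd t\le 6\cdot2^\alpha d^{(p+1)/2}E_0^{1/2}.$$
\end{prop}

\begin{proof}
$\diamond$ {\sc Step 1.} {\it A monotone functional.} Let
$$V(t):=\frac1{N^2}\sum_{i,l}|v_i(t)-v_l(t)|_1 .$$
This function is nonnegative and locally Lipschitz, and $V(0)\le2\sqrt{dE_0}$. A scalar $C^1$ function $f$ satisfies $|f|'=\sgn(f)f'$ a.e. Hence $\dot V=\frac2N\sum_ib_i\cdot\dot v_i$ for a.a. $t$, where $b_i=\frac1N\sum_l\sgn(v_i-v_l)$. By \eqref{e:sym},
\begin{equation}\label{e:Vdot}
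-\dot V=\frac1{N^3}\sum_{i,j,l}A_{ijl},\qquad A_{ijl}:=F_{ij}\cdot\big(\sgn(v_i-v_l)-\sgn(v_j-v_l)\big).
\end{equation}
Note that $A_{ijl}=A_{jil}$. The vector $F_{ij}$ is a nonnegative multiple of $v_i-v_j$, and $\sgn$ is non-decreasing. Therefore each of the $d$ terms of the scalar product $A_{ijl}$ is nonnegative.

\smallskip
$\diamond$ {\sc Step 2.} {\it A lower bound for one triple.} We claim that for all indices $i,j,l$, not necessarily distinct, with $r_{il}\le r_{ij}$,
\begin{equation}\label{e:triple}
A_{ijl}+A_{jli}+A_{lij}\ge2^{-\alpha}d^{-p/2}|F_{ij}| .
\end{equation}
We may assume that $v_i\ne v_j$. Let $L$ be the diameter of $\{v_i,v_j,v_l\}$ in the $\ell^\infty$ norm, so that $L\ge d^{-1/2}|v_i-v_j|>0$. There are a coordinate $n$ and a rearrangement $(a,b,c)$ of $(i,j,l)$ such that
$$v_a^n-v_b^n=L,\qquad v_b^n\le v_c^n\le v_a^n .$$
At least one of the last two inequalities is strict, so $\sgn(v_a^n-v_c^n)-\sgn(v_b^n-v_c^n)\ge1$. Keeping only the $n$th term of $A_{abc}$, we get
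$$A_{abc}\ge\psi_\epsilon(r_{ab})\,|v_a-v_b|^{p-2}L .$$
The three positions lie within distance $r_{ij}$ of $x_i$. Thus $r_{ab}\le2r_{ij}$ and $\psi_\epsilon(r_{ab})\ge2^{-\alpha}\psi_\epsilon(r_{ij})$. Moreover, $L\le|v_a-v_b|\le\sqrt d\,L$ implies
$$|v_a-v_b|^{p-2}L\ge d^{-1/2}|v_a-v_b|^{p-1}\ge d^{-1/2}L^{p-1}\ge d^{-p/2}|v_i-v_j|^{p-1}.$$
Since $A_{abc}$ is one of the three nonnegative terms on the left of \eqref{e:triple}, the claim follows.

\smallskip
$\diamond$ {\sc Step 3.} {\it Summation.} For given $i,j$ there are $Nm_{ij}$ indices $l$ with $r_{il}\le r_{ij}$. Summing \eqref{e:triple} over all these triples and using \eqref{e:Vdot}, we obtain
$$\frac1{N^2}\sum_{i,j}m_{ij}|F_{ij}|\le-3\cdot2^\alpha d^{p/2}\,\dot V\qquad\text{for a.a. }t.$$
It remains to integrate in time.
\end{proof}

We can now estimate the quantity \eqref{e:close}, which for general $\epsilon$ reads
$$S^N_T(\delta):=\int_0^T\frac1{N^2}\sum_{i,j:\ 0<r_{ij}\le\delta}r_{ij}|F_{ij}|\dd t .$$

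\begin{prop}[Non-concentration]\label{p:stress}
Let $\alpha<p+1$ and $\kappa:=\alpha/(p+1)$. There is $C=C(d,p,\alpha)$ such that for all $T,\delta>0$,
$$S_T^N(\delta)\le C\big(E_0^{1/2}+T^{1/p}E_0^{1/p'}\big)\,\delta^{1-\kappa}.$$
\end{prop}

\begin{proof}
At each time, call a pair $(i,j)$ with $0<r_{ij}\le\delta$ \emph{heavy} if $m_{ij}\ge r_{ij}^\kappa$, and \emph{light} otherwise. Since $\kappa<1$, a heavy pair satisfies $r_{ij}\le\delta^{1-\kappa}m_{ij}$. By Proposition \ref{p:three}, heavy pairs contribute at most $CE_0^{1/2}\delta^{1-\kappa}$.

To treat the light pairs, fix $i$ and $n\ge0$, and put $\delta_n=2^{-n}\delta$. Let $J_n$ be the set of $j$ such that $(i,j)$ is light and $\delta_{n+1}<r_{ij}\le\delta_n$. If $J_n$ is nonempty, choose $j_*\in J_n$ with $r_{ij_*}$ maximal. Then
$$\frac{\#J_n}N\le m_{ij_*}<r_{ij_*}^\kappa\le\delta_n^\kappa .$$
For $j\in J_n$ we have $r_{ij}^p\psi_\epsilon(r_{ij})\le2^\alpha\delta_n^{p-\alpha}$. Since $p-\alpha+\kappa=p(1-\kappa)>0$, it follows that
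$$\frac1{N^2}\sum_{\text{light}}r_{ij}^p\psi_\epsilon(r_{ij})\le2^\alpha\sum_{n\ge0}\delta_n^{p(1-\kappa)}\le C\delta^{p(1-\kappa)} .$$
Finally, we write
\begin{equation}\label{e:holder}
r_{ij}|F_{ij}|=\big(|v_i-v_j||F_{ij}|\big)^{1/p'}\big(r_{ij}^p\psi_\epsilon(r_{ij})\big)^{1/p}.
\end{equation}
By H\"older's inequality and \eqref{e:eneq}, light pairs contribute at most $CE_0^{1/p'}T^{1/p}\delta^{1-\kappa}$.
\end{proof}

\section{Compactness of atomic solutions}\label{sec:compact}

From now on, $\mu^N$ are atomic solutions with parameters $\epsilon_N\to0$ that satisfy \eqref{e:init}, and $\bar E:=\sup_NE[\mu_0^N]<\infty$. In this section we assume that
\begin{equation}\label{e:H1}
\sup_NS^N_T(1)<\infty\qquad\text{for every }T>0 .
\end{equation}
By Proposition \ref{p:stress}, this is automatic when $\alpha<p+1$.

\begin{prop}\label{p:compact}
There are a subsequence, not relabeled, and a Borel family $\{\mu_t\}_{t\ge0}\subset\PP(\R^{2d})$ such that
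\begin{equation}\label{e:conv}
\int_{\R^{2d}}g\dd\mu_t^N\to\int_{\R^{2d}}g\dd\mu_t
\end{equation}
for every $t\ge0$ and every continuous $g$ with $|g|\lesssim1+|v|^2$. The $x$-marginal $\rho_t$ of $\mu_t$ is narrowly continuous in $t$.
\end{prop}

\begin{proof}
By \eqref{e:init}, the function $|v|^2$ is uniformly integrable with respect to the measures $\mu_0^N$. Proposition \ref{p:energy} with $\Phi(v)=(|v|-R)_+^2$ gives
\begin{equation}\label{e:ui}
\sup_{N,t}\int_{\{|v|>2R\}}|v|^2\dd\mu^N_t\le4\sup_N\int_{\R^{2d}}(|v|-R)_+^2\dd\mu_0^N\xrightarrow{R\to\infty}0 .
\end{equation}
The energy equality also yields
\begin{equation}\label{e:lip}
\frac1N\sum_i|x_i(t)-x_i(s)|\le\bar E^{1/2}|t-s| .
\end{equation}
Since $\{\mu^N_0\}_N$ is tight, these two bounds show that $\{\mu_t^N\}_N$ is tight for every $t$.

Let $g\in C_c^2(\R^{2d})$. We apply \eqref{e:sym} with $b_i=\nabla_vg(x_i,v_i)$, and note that $|F_{ij}|\le1+|v_i-v_j||F_{ij}|$ whenever $r_{ij}>1$. With constants depending on $g$, we obtain
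\begin{align*}
\int_0^T\Big|\frac{\dd}{\dd t}\int_{\R^{2d}}g\dd\mu^N_t\Big|\dd t&\lesssim T+\int_0^T\frac1{N^2}\sum_{i,j}\big(|v_i-v_j|+\min\{r_{ij},1\}\big)|F_{ij}|\dd t\\
&\lesssim T+\bar E+S^N_T(1).
\end{align*}
Fix a countable subset of $C_c^2(\R^{2d})$ that is dense in $C_0(\R^{2d})$. By \eqref{e:H1}, Helly's selection theorem and a diagonal argument, there is a subsequence along which $\int g\dd\mu_t^N$ converges for all $g$ in this set and all $t\ge0$. By tightness, $\mu_t^N$ converges narrowly for every $t$ to a probability measure $\mu_t$. The limit family is Borel, as a pointwise limit of continuous ones. Now \eqref{e:conv} follows from \eqref{e:ui}, and the continuity of $\rho_t$ follows from \eqref{e:lip}.
\end{proof}

In particular, $\mu^N_t\otimes\mu^N_t\rightharpoonup\mu_t\otimes\mu_t$ for every $t$.

\begin{lem}\label{l:lsc}
Let $g\ge0$ be lower semicontinuous on $\R^{4d}$ and vanish on $\{v=v'\}$. Then for every $T>0$,
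$$\int_0^T\int_{\R^{4d}}g\,\psi_0(|x-x'|)\dd[\mu_t\otimes\mu_t]\dd t\le\liminf_{N\to\infty}\int_0^T\frac1{N^2}\sum_{i\ne j}g(x_i,v_i,x_j,v_j)\,\psi_{\epsilon_N}(r_{ij})\dd t .$$
Consequently, $\{\mu_t\}$ satisfies the energy inequality \eqref{e:ei} for every $t\ge0$.
\end{lem}

\begin{proof}
Fix $\theta>0$. The function $g\psi_\theta$ is nonnegative and lower semicontinuous, the terms $i=j$ do not contribute to its integral, and $\psi_\theta\le\psi_{\epsilon_N}$ for large $N$. The Portmanteau theorem and Fatou's lemma give the inequality with $\psi_\theta$ on the left. We then let $\theta\searrow0$ and use monotone convergence. For the last assertion, take $g=|v-v'|^p$ and use \eqref{e:eneq} and \eqref{e:conv}.
\end{proof}

\section{Micro- to macroscopic mean-field limit}\label{sec:mf}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{t:mf}]
Let $\{\mu_t\}$ be given by Proposition \ref{p:compact}. By Lemma \ref{l:lsc}, it satisfies \eqref{e:ei}, so $D_p[\mu_t]<\infty$ for a.a. $t$. Let $u(t,x)$ be a Borel version of the conditional mean of $v$ given $(t,x)$ under the measure $\dd\mu_t\dd t$, with $u(0,\cdot)=u_0$. By Lemma \ref{l:mono},
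$$\mu_t=(\mathrm{id},u_t)_\#\rho_t\qquad\text{for a.a. }t .$$
Each $\mu^N$ satisfies \eqref{e:cont}. By \eqref{e:conv} and dominated convergence in time, so does $\mu$.

It remains to prove \eqref{e:mom}. Fix $T<\infty$ and $\phi\in C_c^1([0,T)\times\R^d;\R^d)$. Let $\mathcal L$ be the left-hand side of \eqref{e:mom}, and let $\mathcal L^N$ be the same expression for $\mu^N$. As before, $\mathcal L^N\to\mathcal L$. Differentiating $\frac1N\sum_iv_i\cdot\phi(t,x_i)$ and using \eqref{e:sym}, we find
$$\mathcal L^N=\frac12\int_0^T\int_{\R^{4d}\setminus\Delta}H_\phi\,\psi_{\epsilon_N}(|x-x'|)\dd[\mu^N_t\otimes\mu^N_t]\dd t .$$
By Proposition \ref{p:stress},
\begin{equation}\label{e:H2}
s(\delta):=\limsup_{N\to\infty}S^N_T(\delta)\to0\qquad\text{as }\delta\to0 .
\end{equation}

Choose a continuous $\chi_\delta:\R^{4d}\to[0,1]$ that equals $1$ when $|x-x'|\ge\delta$ and $|v-v'|\le1/\delta$, and vanishes when $|x-x'|\le\delta/2$ or $|v-v'|\ge2/\delta$. Inserting the factors $\chi_\delta$ and $1-\chi_\delta$ in the last integral, we split
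$$\mathcal L^N=\mathcal G^N(\delta)+\mathcal B^N(\delta).$$
The functions $\chi_\delta H_\phi\psi_{\epsilon_N}$ converge uniformly to the bounded continuous function $\chi_\delta H_\phi\psi_0$. Hence
$$\mathcal G^N(\delta)\to\mathcal G(\delta):=\frac12\int_0^T\int_{\R^{4d}\setminus\Delta}\chi_\delta H_\phi\psi_0\dd[\mu_t\otimes\mu_t]\dd t .$$
For the remainder we use the pointwise bound
$$(1-\chi_\delta)|H_\phi|\le\|\nabla_x\phi\|_\infty\mathbf 1_{\{0<|x-x'|<\delta\}}|x-x'||v-v'|^{p-1}+2\delta\|\phi\|_\infty|v-v'|^p .$$
Together with \eqref{e:eneq}, it gives
$$|\mathcal L-\mathcal G(\delta)|=\lim_{N\to\infty}|\mathcal B^N(\delta)|\lesssim s(\delta)+\delta\bar E.$$
The right-hand side of the pointwise bound is admissible in Lemma \ref{l:lsc}, so we also have
$$\int_0^T\int_{\R^{4d}\setminus\Delta}(1-\chi_\delta)|H_\phi|\psi_0\dd[\mu_t\otimes\mu_t]\dd t\lesssim s(\delta)+\delta\bar E .$$
Thus the right-hand side of \eqref{e:mom} converges absolutely, and it differs from $\mathcal L$ by $O(s(\delta)+\delta)$. By \eqref{e:H2}, letting $\delta\to0$ proves \eqref{e:mom}.
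\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{t:main}, part (1)]
Sample a sequence of points independently from $\mu_0=(\mathrm{id},u_0)_\#\rho_0$. By the strong law of large numbers, the empirical measures of the first $N$ points almost surely satisfy \eqref{e:init}. Fix such a realization. Moving each position by at most $1/N$, we make the positions distinct and preserve \eqref{e:init}. By Remark \ref{r:atomic}, these data generate atomic solutions with $\epsilon_N=1/N$, and also with $\epsilon_N=0$ if $p\le\alpha+2$. Theorem \ref{t:mf} provides a weak solution on $[0,\infty)$.

Suppose now that $\spt\rho_0\subset B(M)$ and $|u_0|\le M$. Proposition \ref{p:energy} and \eqref{e:conv} give
$$\int_{\R^{2d}}(|v|-M)_+^2\dd\mu_t^N\le\int_{\R^{2d}}(|v|-M)_+^2\dd\mu_0^N=:\omega_N\to0,$$
so we may take $|u|\le M$. The function $h(t,x):=\min\{1,(|x|-(1+t)M)_+\}$ satisfies
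$$h(t,x_i(t))\le h(0,x_i(0))+\int_0^t(|v_i(s)|-M)_+\dd s.$$
Hence $\int h(t,x)\dd\mu^N_t\le\int h(0,x)\dd\mu^N_0+t\,\omega_N^{1/2}\to0$, which means that $\spt\rho_t\subset B((1+t)M)$.
\end{proof}

\section{Optimality of the range}\label{sec:sharp}

\subsection{Rigidity and nonexistence}
Let $(\rho,u)$ be any weak solution on $[0,T)$. After decreasing $T$, we may apply Theorem \ref{t:super} on $[0,T]$ and obtain a measure $\eta$ on trajectories. We first show that the trajectories start with velocity $u_0$.

\begin{lem}\label{l:initial}
As $t\to0$, the functions $w_t(\gamma):=(\gamma(t)-\gamma(0))/t$ converge to $u_0(\gamma(0))$ in $L^2(\eta)$.
\end{lem}

\begin{proof}
Let $\xi\in C_c^1(\R^d;\R^d)$. Testing \eqref{e:mom} with products of $\xi$ and functions of time, we see that $s\mapsto\int\xi\cdot u_s\dd\rho_s$ agrees a.e. with a continuous function whose value at $0$ is $\int\xi\cdot u_0\dd\rho_0$. Expanding the square and using \eqref{e:ei} and the narrow continuity of $\rho$, we get
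$$\operatorname*{ess\,lim\,sup}_{s\to0}\|u_s-\xi\|_{L^2(\rho_s)}\le\|u_0-\xi\|_{L^2(\rho_0)}.$$
For a.a. $s$ we have
$$\|\dot\gamma(s)-u_0(\gamma(0))\|_{L^2(\eta)}\le\|u_s-\xi\|_{L^2(\rho_s)}+\|\xi(\gamma(s))-\xi(\gamma(0))\|_{L^2(\eta)}+\|\xi-u_0\|_{L^2(\rho_0)},$$
and the middle term tends to zero with $s$. Averaging over $s\in(0,t)$ gives
$$\limsup_{t\to0}\|w_t-u_0(\gamma(0))\|_{L^2(\eta)}\le2\|u_0-\xi\|_{L^2(\rho_0)}.$$
We conclude by the density of $C_c^1$ in $L^2(\rho_0)$.
\end{proof}

Next, we bound the deformation of pairs of trajectories. For curves $\gamma,\gamma'$, set $z=\gamma-\gamma'$ and $r=|z(0)|$. If $r>0$, define
$$g_t(\gamma,\gamma'):=\min\Big\{1,\frac{|z(t)-z(0)|}{r}\Big\}.$$

\begin{lem}\label{l:pair}
For every $t\in(0,T)$,
$$\int_{\{r>0\}}g_t^p\,r^{p-\alpha}\dd[\eta\otimes\eta]\le2^\alpha t^{p-1}\int_0^tD_p[\mu_s]\dd s .$$
\end{lem}

\begin{proof}
Let $\tau\le t$ be the first time at which $|z(\tau)-z(0)|=rg_t$. For $s<\tau$ we have $|z(s)-z(0)|<r$, and so $0<|z(s)|<2r$. By H\"older's inequality,
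$$(rg_t)^p\le t^{p-1}\int_0^\tau|\dot z|^p\dd s\le t^{p-1}(2r)^\alpha\int_0^t|\dot z|^p\psi_0(|z|)\dd s .$$
Divide by $r^\alpha$ and integrate, recalling that $(\gamma(s),\dot\gamma(s))$ has law $\mu_s$ for a.a. $s$.
\end{proof}

The following lemma transfers such information from small scales to the unit scale in spite of the truncation. It is proved in the Appendix.

\begin{lem}\label{l:dyadic}
Let $f$ map the dyadic rationals of $[0,1]$ to $\R^d$. For a dyadic interval $I=[\theta,\theta']\subset[0,1]$, put $g_I:=\min\{1,|f(\theta')-f(\theta)|/|I|\}$. Then
$$g_{[0,1]}\le2\sum_I|I|\,g_I^p,$$
where the sum runs over the dyadic intervals of all generations.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Disintegrate $\eta=\int\eta_x\dd\rho_0(x)$ with respect to the starting point. Let $a,b$ be independent random points with law $\lambda$. For dyadic $\theta\in[0,1]$, put $a_\theta:=(1-\theta)a+\theta b\in Q$. The law of $a_\theta$ is absolutely continuous with respect to $\lambda$, and hence with respect to $\rho_0$. Conditionally on $(a,b)$, we may therefore choose independent curves $\gamma^\theta$ with laws $\eta_{a_\theta}$. We denote the expectation by $\mathbb E$.

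Let $I=[\theta,\theta']$ be a dyadic interval of length $2^{-n}$. The affine map $(a,b)\mapsto(a_\theta,a_{\theta'})$ sends $Q\times Q$ injectively into itself and has Jacobian $2^{-nk}$. Moreover, $|a_\theta-a_{\theta'}|=2^{-n}|a-b|$. Since $\lambda\le c^{-1}\rho_0$, the law of $(\gamma^\theta,\gamma^{\theta'})$ is bounded above by
$$c^{-2}\,2^{nk}\,\mathbf 1_{\{0<r\le2^{-n}\diam Q\}}\ \eta\otimes\eta .$$
The lengths of the intervals of one generation add up to $1$. Since $\alpha\ge p+k$, we also have
$$\sum_{n\ge0}2^{nk}\mathbf 1_{\{r\le2^{-n}\diam Q\}}\le2\Big(\frac{\diam Q}r\Big)^k\mathbf 1_{\{r\le\diam Q\}}\lesssim r^{p-\alpha}.$$
Now apply Lemma \ref{l:dyadic} to $f(\theta):=(\gamma^\theta(t)-\gamma^\theta(0))/|a-b|$, for which $g_I=g_t(\gamma^\theta,\gamma^{\theta'})$. The two bounds above and Lemma \ref{l:pair} give, with constants independent of $t$,
$$\mathbb E\,g_t(\gamma^0,\gamma^1)\le2\sum_I|I|\,\mathbb E\,g_I^p\lesssim\int_{\{r>0\}}g_t^p\,r^{p-\alpha}\dd[\eta\otimes\eta]\lesssim t^{p-1}\int_0^tD_p[\mu_s]\dd s .$$
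Since $p\ge2$ and the dissipation is integrable in time, the right-hand side is $o(t)$. Thus
$$\frac{g_t(\gamma^0,\gamma^1)}t=\min\Big\{\frac1t,\frac{|w_t(\gamma^0)-w_t(\gamma^1)|}{|a-b|}\Big\}\xrightarrow{t\to0}0\qquad\text{in probability}.$$
The laws of $\gamma^0$ and $\gamma^1$ are bounded by $c^{-1}\eta$. By Lemma \ref{l:initial}, the same random variables converge in probability to $|u_0(a)-u_0(b)|/|a-b|$. Hence $u_0(a)=u_0(b)$ for $\lambda\otimes\lambda$-a.a. $(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, part (2)]
Let $\rho_0$ be the uniform probability measure on a segment. The field $u_0(x)=x$ is not $\rho_0$-a.e. constant. By Theorem \ref{t:rigid} with $k=1$, no weak solution exists.
\end{proof}

\subsection{A conditional result beyond the threshold}
For sufficiently diffuse data, the mean-field limit can fail to solve \eqref{e:macro} only if it loses energy. To state this, let
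$$I^N(t):=\frac1{N^2}\sum_{i\ne j}(r_{ij}(t)+\epsilon_N)^{p-\alpha}.$$
Bounds for functionals of this type along the particle dynamics go back to \cite{CCMP,M}. Suppose that $\rho_0$ has a bounded density, that $p<\alpha<p+d$, and that the particles are sampled independently. Then the expectation of $I^N(0)$ is bounded, so by Fatou's lemma $I^N(0)$ is almost surely bounded along a subsequence.

\begin{prop}\label{p:beyond}
Let $\alpha\ge\max\{d,p+1\}$. Let $\mu^N$ be atomic solutions with $\epsilon_N\to0$ that satisfy \eqref{e:init} and $\sup_NI^N(0)<\infty$. Then the conclusions of Section \ref{sec:compact} hold, and the limit $\mu_t$ is monokinetic for a.a. $t$. If \eqref{e:ei} is an equality at $t=T$, then the limit defines a weak solution of \eqref{e:macro} on $[0,T)$.
\end{prop}

\begin{proof}
For $i\ne j$ and a.a. $t$ we have $|\frac{\dd}{\dd t}(r_{ij}+\epsilon_N)^{1-\alpha/p}|\le\frac\alpha p(|v_i-v_j||F_{ij}|)^{1/p}$. By the Minkowski and H\"older inequalities and \eqref{e:eneq},
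$$I^N(t)^{1/p}\le I^N(0)^{1/p}+\tfrac\alpha p\,t^{1/p'}\bar E^{1/p}.$$
Hence \eqref{e:holder} gives, with a constant depending on $T$,
$$S^N_T(\delta)\lesssim d_N(\delta)^{1/p'},\qquad d_N(\delta):=\int_0^T\frac1{N^2}\sum_{i,j:\ r_{ij}\le\delta}|v_i-v_j||F_{ij}|\dd t\le\bar E .$$
This proves \eqref{e:H1}, so Section \ref{sec:compact} and Lemma \ref{l:mono} apply. If \eqref{e:ei} is an equality at $T$, then $\int_0^TD^N\dd t\to\int_0^TD_p[\mu_t]\dd t$ by \eqref{e:eneq} and \eqref{e:conv}. Lemma \ref{l:lsc} with $g=\mathbf 1_{\{|x-x'|>\delta\}}|v-v'|^p$ then yields
$$\limsup_{N\to\infty}d_N(\delta)\le\int_0^T\int_{\{|x-x'|\le\delta\}}|v-v'|^p\psi_0\dd[\mu_t\otimes\mu_t]\dd t .$$
By monokineticity the diagonal does not contribute, so the right-hand side tends to zero with $\delta$. Thus \eqref{e:H2} holds. The proof of Theorem \ref{t:mf} now applies, since it uses the condition $\alpha<p+1$ only through \eqref{e:H1} and \eqref{e:H2}.
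\end{proof}

\appendix
\section{Proof of Lemma \ref{l:dyadic}}

\begin{proof}
Let $\Sigma:=\sum_I|I|g_I^p$, which we may assume to be finite. Call $I$ \emph{saturated} if $g_I=1$. If $[0,1]$ is saturated, then $\Sigma\ge1$ and there is nothing to prove. Assume that it is not.

Let $\mathcal S$ be the family of maximal dyadic intervals among those that have a saturated child. Its members have disjoint interiors, and each contains a saturated interval of half its length. Therefore $\sum_{J\in\mathcal S}|J|\le2\Sigma$. No $J\in\mathcal S$ is saturated: otherwise $J\ne[0,1]$, and the parent of $J$ would contradict maximality.

Fix $n\ge1$. The interval $[0,1]$ is tiled by the members of $\mathcal S$ of length greater than $2^{-n}$, together with the dyadic intervals of length $2^{-n}$ not contained in them. The latter are not saturated either, because the parent of a saturated interval lies in a member of $\mathcal S$. Hence the increment of $f$ across each tile $I$ has norm $|I|g_I$. By the triangle and H\"older inequalities,
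$$g_{[0,1]}\le|f(1)-f(0)|\le\sum_{J\in\mathcal S}|J|+\sum_{|I|=2^{-n}}|I|g_I\le2\Sigma+\Big(\sum_{|I|=2^{-n}}|I|g_I^p\Big)^{1/p}.$$
Since $\Sigma<\infty$, the last term tends to zero as $n\to\infty$.
\end{proof}

\end{document}
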